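\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbM{\mathbb{M}}
\def\SO{\mathrm{SO}}
\def\OO{\mathrm{O}}
\def\GG{\mathsf{G}}
\def\bb{\mathsf{b}}
\def\mm{\mathfrak{m}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\Xb{\overline{X}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\RG{\mathrm{R}\Gamma}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
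\def\cc{\mathrm{c}}
\def\res{\mathrm{res}}
\def\Loc{\mathbf{Loc}}
\def\AAA{\mathfrak{A}}
\def\LLL{\mathfrak{L}}
\def\CCR{\mathfrak{CCR}}
\def\sk{\vspace{1mm}}

\title{Linear gauge theories are determined by their observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent It is proven that the gauge symmetry of a Poincar\'e covariant linear field theory on Minkowski spacetime of dimension $m\geq 4$ is forced by its gauge-invariant observables. The action may contain any finite number of fields and derivatives, provided that the massless pole of its propagator is simple with non-negative residue. The massless particles determine a finite-dimensional space of topological charges, and the ghost homology of every action maps onto a Lagrangian subspace of it. A spectrum of massless bosons with compact internal symmetry group $K$ admits an action if and only if it extends from $\SO(m-2)\times K$ to $\OO(m-2)\times K$. In particular, no such action describes an unpaired self-dual tensor field or has manifest electric-magnetic duality. Theories with at most $(m-2)/2$ generations of ghosts realize all admissible spectra, and their BRST/BV complex and homotopy algebraic quantum field theory are determined, up to equivalence, by the observables. For $m=4$, the massless bosonic theories with irreducible gauge symmetry are precisely the sums of Fronsdal theories.
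\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Algebraic quantum field theory (AQFT) \cite{HK,BFV} identifies a physical theory with its observables. Gauge transformations act trivially on observables, so it is an old question whether gauge symmetry is a property of a theory or only of its presentation. Doplicher and Roberts \cite{DR} showed that a global gauge group can be reconstructed from the observables. For local gauge symmetries, the homotopical approach to AQFT gives the question a sharp form. Benini, Bruinsma and Schenkel \cite{BBS} quantized the whole BRST/BV complex of linear Yang-Mills theory and found that the resulting {\em homotopy AQFT} has homology in non-zero degrees, which the traditional algebras of gauge-invariant observables do not have. Their construction was extended to large classes of linear gauge theories in \cite{BMS1,BMS2}. In these works an action is part of the input. This leaves three questions, already for linear theories on Minkowski spacetime. Which systems of observables come from an action? When must this action have a gauge symmetry? Does the homotopy AQFT depend on the action, or only on the observables?
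\sk

These questions have a long history in physics, where the observables of a linear theory are specified by Wigner's particle representations. Weinberg \cite{Weinberg} showed that the potentials for photons and gravitons cannot be Lorentz tensors on the physical Hilbert space, which is the standard argument for gauge invariance. Covariant gauge-invariant actions were constructed for all helicities in four dimensions \cite{Fronsdal,FangFronsdal}, and for tensor fields of mixed symmetry in any dimension \cite{SZ,Labastida,AGT}. Many of the known formulations have been shown to be equivalent \cite{BGST,AGT}, and there are uniqueness results for a prescribed set of fields, see e.g.\ \cite{vN}. On the other hand, Marcus and Schwarz \cite{MS} argued that self-dual tensor fields have no manifestly Lorentz invariant action, and the same is commonly expected of theories with manifest electric-magnetic duality \cite{SchwarzSen}. The difficulty in proving non-existence or uniqueness statements of this kind is that an action may contain arbitrarily many auxiliary fields and derivatives, and an arbitrarily reducible gauge symmetry. To the best of our knowledge, no proof in this generality has been given.
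\sk

The present paper answers the three questions for linear theories on Minkowski spacetime of dimension $m\geq 4$. We consider all real quadratic actions with finitely many fields and derivatives that are invariant under the connected Poincar\'e group and a compact internal group $K$. We assume that the propagator between conserved sources has at most a simple pole at $p^2=0$, with non-negative residue. The massless bosons of such a theory form a representation $\sigma$ of $\SO(m-2)\times K$, which we call its {\em spectrum}. Our main results are as follows.
\begin{itemize}
\item[(1)] {\em Existence.} A representation $\sigma$ is the spectrum of an action if and only if it extends to $\OO(m-2)\times K$ (Theorems \ref{theo:necessity} and \ref{theo:existence}). Adding massive fields does not remove this obstruction.

\item[(2)] {\em Necessity of gauge symmetry.} If $\sigma$ contains a particle whose Young diagram has $h$ rows, then every action with spectrum $\sigma$ has at least $h$ generations of ghosts. There is an explicit lower bound for its ghost homology (Theorem \ref{theo:necessity}).

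\item[(3)] {\em Reconstruction.} A theory with at most $(m-2)/2$ generations of ghosts is determined up to equivalence by its gauge-invariant observables (Theorem \ref{theo:reconstruction}), and so is its homotopy AQFT (Theorem \ref{theo:AQFT}).
\end{itemize}
For $m=4$, the theories in (3) are those with a two-term field complex, which is the setting of \cite{BBS}. It follows that all massless ones are equivalent to sums of Fronsdal theories. For example, helicity $\pm2$ alone forces the linearized Einstein action, together with its ten Killing vectors. The existence of actions for tensor representations of $\OO(m-2)$ is known from the works cited above, and we only give a new uniform construction. The new statements are the converse in (1) and the validity of (2) and (3) for arbitrary actions. For interacting theories our results constrain only the quadratic approximation around a Poincar\'e invariant vacuum.
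\sk

The idea of the proof is that the particles determine the BRST/BV complex at every non-zero complex momentum. An action amounts to a self-dual extension of this complex across the vertex of the light cone, and such extensions are governed by Lagrangian subspaces in the cohomology of the punctured cone. This mechanism is well known in other fields. It governs self-dual extensions of intersection homology sheaves \cite{Banagl} and symmetric resolutions of coherent sheaves \cite{CC,EPW}, and our extensions are instances of perverse coherent sheaves \cite{AB}. In the present problem, Lorentz covariance and positivity are strong enough to determine all the relevant Lagrangian subspaces.
\sk

The paper is organized as follows. Section \ref{sec:prelim} collects the homological algebra that we need. In Section \ref{sec:actions} we attach to an action its complex of linear observables and its spectrum. In Section \ref{sec:charges} we compute the space of topological charges of a spectrum from Bott's theorem and classify its invariant Lagrangian subspaces (Proposition \ref{prop:Lagrangians}). Section \ref{sec:classification} contains the proofs of the main theorems. In Section \ref{sec:AQFT} we pass to homotopy AQFTs. There we also combine the classification with the argument of Weinberg and Witten \cite{WW}, in order to show that Klein-Gordon and linear Yang-Mills theory exhaust the massless four-dimensional theories in (3) which extend to all globally hyperbolic spacetimes. The main text deals with bosons. Appendix \ref{app:fermions} treats fermions, for which there is no obstruction to existence.

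\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:modules}Modules and complexes}
Let $\bbM=(\bbR^m,\eta)$ be Minkowski spacetime with signature $(-,+,\dots,+)$. We assume $m\geq 4$ and set
\begin{equation}
n\,:=\,\big\lfloor (m-2)/2\big\rfloor\quad.
\end{equation}
The differential operators with constant real coefficients form the ring $R=\bbR[z_0,\dots,z_{m-1}]$, where $z_\mu=\partial_\mu$. A plane wave with momentum $p$ corresponds to the complex point $z=ip$ of $\mathrm{Spec}\,R$, at which $\square:=-\eta^{\mu\nu}z_\mu z_\nu$ takes the value $p^2$. We write $\mm\subset R$ for the ideal of the origin, $\cK$ for the field of rational functions and $\iota$ for the involution $z\mapsto -z$. We further set
\begin{equation}
Y\,:=\,\mathrm{Spec}\,R\setminus\{0\}\quad,\qquad X\,:=\,\{\square=0\}\,\subset\, Y\quad,
\end{equation}
and denote by $\cO$ the structure sheaf of $Y$.
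\sk

Fix a compact Lie group $K$, possibly trivial, and regard $\GG:=\SO(1,m-1)\times K$ as a real reductive algebraic group. Its finite-dimensional algebraic representations are the same as the finite-dimensional continuous representations of $\SO_0(1,m-1)\times K$. Representations are real and finite-dimensional unless stated otherwise. All $R$-modules, sheaves and maps between them are $\GG$-equivariant. The orbits of the complexified group on $\bbC^m$ are the origin, the punctured cone $X$ and the quadrics $\square=c$ with $c\neq0$. Hence a finitely generated torsion module is annihilated by a non-zero polynomial in $\square$, and it is finite-dimensional unless its support contains a quadric.
\sk

A {\em free module} is a module $R\otimes F$ with $F$ a representation, and a {\em free complex} is a bounded chain complex of free modules. Free modules are projective because $\GG$ is reductive. Thus the morphisms between free complexes in the derived category are the homotopy classes of chain maps. We use homological degrees and write $H^i:=H_{-i}$. By Hilbert's syzygy theorem, a bounded complex of graded modules with finitely generated homology is quasi-isomorphic to a graded free complex that is {\em minimal}, i.e.\ whose differential vanishes at $z=0$. It follows that every finitely generated module has a finite free resolution. Indeed, one homogenizes a presentation with an additional invariant variable, takes the minimal resolution and sets this variable equal to $1$.
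\sk

A map between free modules is a matrix $B(z)$ of polynomials, and its formal adjoint is $B^\ast(z):=B(-z)^T$. Accordingly, we write $(R\otimes F)^\ast:=R\otimes F^\ast$. The {\em adjoint} of a free complex $A$ is defined, without any signs, by
\begin{equation}
(A^\dagger)_i\,:=\,(A_{1-i})^\ast\quad,\qquad \dd_i^{A^\dagger}\,:=\,(\dd^A_{2-i})^\ast\quad.
\end{equation}
For a chain map $f:A\to A'$ we set $(f^\dagger)_i:=(f_{1-i})^\ast$. This defines a contravariant functor that preserves homotopies and satisfies $A^{\dagger\dagger}=A$. Up to a twist of the module structure by $\iota$, one has $H^i(A^\dagger)=\Ext_R^{i+1}(A,R)$, where the right-hand side consists of all classes and not only of the $\GG$-invariant ones.

\subsection{\label{subsec:local}Local cohomology}
Every complex $A$ fits into an exact triangle $\RG_\mm(A)\to A\to\RG(Y,A)$ in the equivariant derived category. Its long exact sequence reads as
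\begin{equation}\label{eqn:LES}
\cdots\longrightarrow H^i_\mm(A)\longrightarrow H^i(A)\longrightarrow H^i(Y,A)\stackrel{\delta}{\longrightarrow}H^{i+1}_\mm(A)\longrightarrow\cdots\quad.
\end{equation}
Recall that $H^i(Y,\cO)=0$ for $0<i<m-1$, and that $H^{m-1}(Y,\cO)\cong H^m_\mm(R)$ is spanned by the Laurent monomials in which all exponents are negative. The coefficient of $(z_0\cdots z_{m-1})^{-1}$ defines the residue $\res:H^m_\mm(R)\to\bbR$, which transforms under $\OO(1,m-1)$ by the determinant. The local duality theorem \cite[Chapter V, Theorem 6.2]{Hartshorne} states that, for a free complex $A$, the pairing
\begin{equation}\label{eqn:localduality}
H^{m-1-i}(A^\dagger)\times H^i_\mm(A)\longrightarrow H^m_\mm(R)\stackrel{\res}{\longrightarrow}\bbR
\end{equation}
identifies the $\mm$-adic completion of the first factor with the linear dual of the second. In particular, an element of $H^i_\mm(A)$ that pairs trivially with $H^{m-1-i}(A^\dagger)$ is zero.

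\begin{defi}\label{def:regular}
A free complex $A$ is {\em regular} if $H_0(A)$ and $H_0(A^\dagger)$ are torsion modules and all other homologies of $A$ and $A^\dagger$ are finite-dimensional. In this case $A\vert_Y$ is quasi-isomorphic to the sheaf $\cM_A:=H_0(A)\vert_Y$, and we denote by
\begin{equation}
\Lambda^i_A\,\subseteq\, H^i(Y,\cM_A)
\end{equation}
the image of $H^i(A)$ in \eqref{eqn:LES}. A regular complex is {\em short} if $H^i(A)=0=H^i(A^\dagger)$ for all $i>n$.
\end{defi}

Let $A$ be regular and let $a\in(A^\dagger)_0$ and $b\in A_0$ be cycles. Since $A\otimes_R\cK$ is exact, there exists $x\in A_1\otimes_R\cK$ with $\dd x=b$. The rational function
\begin{equation}\label{eqn:Delta}
\Delta_A(a,b)\,:=\,a(-z)\cdot x(z)\,\in\,\cK
\end{equation}
does not depend on the choice of $x$. Its class in $\cK/R$ depends only on the homology classes of $a$ and $b$.

\begin{lem}\label{lem:Delta}
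Let $f:A\to A'$ be a chain map between regular complexes.
\begin{itemize}
\item[a)] One has $\Delta_{A'}(a',fb)=\Delta_A(f^\dagger a',b)$ and $\Delta_{A^\dagger}(b,a)=\iota^\ast\Delta_A(a,b)$.
\item[b)] The pairing $\Delta_A$ induces an isomorphism $\iota^\ast\cM_{A^\dagger}\cong\mathcal{H}om(\cM_A,\cK/\cO)$.
\end{itemize}
\end{lem}
\begin{proof}
The first identity is immediate. For the second one, write $a=\dd_1^\ast y$ over $\cK$ and observe that $a(-z)\cdot x(z)=y(-z)\cdot b(z)$. For item b), note that $\iota^\ast\cM_{A^\dagger}=\mathcal{E}xt^1(\cM_A,\cO)$. As $\cM_A$ is torsion, the connecting map $\mathcal{H}om(\cM_A,\cK/\cO)\to\mathcal{E}xt^1(\cM_A,\cO)$ is an isomorphism, and \eqref{eqn:Delta} is up to a sign the formula for its inverse.
\end{proof}

For $1\leq i\leq m-3$, the pullback along $\iota$ in the first argument, the cup product and $\Delta_A$ define a bilinear pairing
\begin{equation}\label{eqn:omegaA}
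\omega_A\,:\,H^{m-2-i}(Y,\cM_{A^\dagger})\times H^i(Y,\cM_A)\longrightarrow H^{m-2}(Y,\cK/\cO)\longrightarrow H^{m-1}(Y,\cO)\stackrel{\res}{\longrightarrow}\bbR\quad.
\end{equation}

\begin{lem}\label{lem:annihilator}
For a regular complex $A$ and $1\leq i\leq m-3$, the subspace $\Lambda^i_A$ is the annihilator of $\Lambda^{m-2-i}_{A^\dagger}$ with respect to $\omega_A$.
\end{lem}
\begin{proof}
A class $e\in H^{m-2-i}(A^\dagger)=\Ext_R^{m-1-i}(A,R)$ is a derived morphism from $A$ to a shift of $R$. It therefore induces a map between the sequences \eqref{eqn:LES} for $A$ and for $R$. For $y\in H^i(Y,\cM_A)$ this gives $e(\delta y)=\delta(e\,y)$. The Yoneda product $e\,y\in H^{m-1}(Y,\cO)$ agrees up to a sign with the product of $e\vert_Y$ and $y$ in \eqref{eqn:omegaA}, because of the identification in Lemma \ref{lem:Delta} b). Hence $\res\, e(\delta y)=\pm\,\omega_A(e\vert_Y,y)$. By local duality, this vanishes for all $e$ if and only if $\delta y=0$. By \eqref{eqn:LES}, the latter means that $y\in\Lambda^i_A$.
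\end{proof}

The next lemma is a version of the standard argument for middle extensions, cf.\ \cite{AB,Banagl}.

\begin{lem}\label{lem:short}
\begin{itemize}
\item[a)] A regular complex $A$ with $H^i(A)=0$ for $i>n$ is short if and only if $H^i_\mm(A)=0$ for $i\leq m-2-n$. In this case $H^i(A)\to H^i(Y,\cM_A)$ is bijective for $i<(m-2)/2$ and injective for $i=n$.
\item[b)] Let $A$ and $A'$ be short. Restriction to $Y$ is a bijection from the homotopy classes of chain maps $A\to A'$ to those sheaf maps $\cM_A\to\cM_{A'}$ that send $\Lambda^n_A$ into $\Lambda^n_{A'}$. The last condition is automatic for odd $m$.
\end{itemize}
\end{lem}
\begin{proof}
Item a) follows from \eqref{eqn:localduality} and \eqref{eqn:LES}, because the modules $H^i(A^\dagger)$ with $i>0$ are finite-dimensional and supported at the origin.

For item b), apply $\Hom(A,-)$ in the derived category to the triangle for $A'$. The cohomology of $A$ lies in degrees $\leq n$ and that of $\RG_\mm(A')$ lies in degrees $\geq n+1$. Moreover, $\Hom(A,\RG(Y,A'))=\Hom(\cM_A,\cM_{A'})$ by adjunction. We obtain an exact sequence
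\begin{equation}
0\longrightarrow\Hom(A,A')\longrightarrow\Hom(\cM_A,\cM_{A'})\longrightarrow\Hom\big(H^n(A),H^{n+1}_\mm(A')\big)\quad.
\end{equation}
The last arrow sends $g$ to the composite of $H^n(A)\to H^n(Y,\cM_A)$, $H^n(g)$ and $\delta$. This composite vanishes if and only if $g(\Lambda^n_A)\subseteq\ker\delta=\Lambda^n_{A'}$. For odd $m$ one has $\Lambda^n_{A'}=H^n(Y,\cM_{A'})$ by item a).
\end{proof}

\section{\label{sec:actions}Actions, observables and particles}
A $\GG$-invariant and translation invariant quadratic action for a field $\Phi\in C^\infty(\bbM,F_0)$ has the form $-\frac12\int\Phi\cdot P\Phi$, where $P:R\otimes F_0\to R\otimes F_0^\ast$ is equivariant and $P^\ast=P$. Its gauge symmetries are the elements of the kernel of this map of $R$-modules. Following \cite{BBS}, we record them in a field complex.

\begin{defi}\label{def:theory}
A {\em linear gauge theory of length $r$} consists of representations $F_0,\dots,F_r$ and an exact sequence
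\begin{equation}\label{eqn:fieldcomplex}
0\longrightarrow R\otimes F_r\stackrel{Q_r}{\longrightarrow}\cdots\stackrel{Q_2}{\longrightarrow}R\otimes F_1\stackrel{Q_1}{\longrightarrow}R\otimes F_0\stackrel{P}{\longrightarrow}R\otimes F_0^\ast
\end{equation}
with $P^\ast=P$. We identify the theory with its {\em complex of linear observables}
\begin{equation}\label{eqn:E}
E\,:=\,\Big(\cdots\stackrel{Q_2^\ast}{\longleftarrow}\stackrel{(-1)}{R\otimes F_1^\ast}\stackrel{Q_1^\ast}{\longleftarrow}\stackrel{(0)}{R\otimes F_0^\ast}\stackrel{P}{\longleftarrow}\stackrel{(1)}{R\otimes F_0}\stackrel{Q_1}{\longleftarrow}\stackrel{(2)}{R\otimes F_1}\stackrel{Q_2}{\longleftarrow}\cdots\Big)\quad,
\end{equation}
which satisfies $E^\dagger=E$. An {\em equivalence} of theories is a homotopy equivalence $f:E\to E'$ such that $f^\dagger f$ is homotopic to the identity.
\end{defi}

\begin{rem}\label{rem:anyaction}
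Exactness of \eqref{eqn:fieldcomplex} says that $Q_1$ generates all gauge symmetries, that $Q_2$ generates all relations between them, and so on. It is no restriction on the action, because $\ker P$ always has a finite free resolution. The length $r$ counts the generations of ghosts, and $r\leq1$ means that the gauge symmetry is irreducible. The identity $E^\dagger=E$ encodes the antibracket. Invertible local field redefinitions and the elimination of auxiliary or Stueckelberg fields are examples of equivalences.
\end{rem}

\begin{lem}\label{lem:regular}
Every linear gauge theory $E$ is a regular complex. It is short if $r\leq n$.
\end{lem}
\begin{proof}
By definition, $H_i(E)=0$ for $i\geq1$. Over the field $\cK$ the homologies of $E=E^\dagger$ in degrees $i$ and $1-i$ have the same dimension, hence all homologies of $E$ are torsion. Now complexify and localize at the generic point of a quadric $\square=c$, where $c\in\bbC$ is arbitrary. The local ring $S$ is a discrete valuation ring that is preserved by $\iota$. The universal coefficient theorem identifies $H_i(E^\dagger)\otimes S$ with $\Ext_S^1(H_{-i}(E)\otimes S,S)$. Thus $H_{-i}(E)\otimes S=0$ for $i\geq1$. The support of $H_{-i}(E)$ therefore contains no quadric, so this module is finite-dimensional. The last claim is evident.
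\end{proof}

We call the modules $H^i(E)$ with $i\geq1$ the {\em ghost homology}. Since $C^\infty(\bbM)$ is an injective $R$-module \cite[Section 7.6]{Hormander}, the dual of $H^1(E)$ is the space of smooth solutions of $Q_1\epsilon=0$ modulo the image of $Q_2$. These are the gauge parameters that act trivially, such as constants in linear Yang-Mills theory and Killing vectors in linearized gravity.
\sk

The $0$-cycles of $E$ are the conserved local sources, and $H_0(E)$ is the module of gauge-invariant linear local fields modulo the equation of motion. The pairing \eqref{eqn:Delta} becomes $\Delta_E(a,b)=a(-z)\cdot P(z)^{-1}b(z)$, which is the propagator between conserved sources. Passing to $\cK/R$ discards contact terms.

\begin{defi}\label{def:unitary}
The {\em gauge-invariant observables} of $E$ are the module $H_0(E)$ together with the $\cK/R$-valued form $\Delta_E$. The theory is {\em massless} if $H_0(E)$ is annihilated by a power of $\square$. It is {\em unitary} if all $\Delta_E(a,b)$ have at most a simple pole along $\square=0$ and the residue
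\begin{equation}
\beta(a,b)\,:=\,\big(\square\,\Delta_E(a,b)\big)\big\vert_X
\end{equation}
satisfies $\beta(\overline{a},a)(ip)\geq0$, for all $0$-cycles $a$ of $E\otimes\bbC$ and all real null $p\neq0$. Here $\overline{a}$ is obtained by conjugating the coefficients of the polynomial $a(z)$. We impose no condition on the other poles of $\Delta_E$.
\end{defi}

Fix a real point $z_0\in X$. Its stabilizer in $\GG$ is $(\SO(m-2)\ltimes\bbR^{m-2})\times K$, and taking the fiber at $z_0$ identifies equivariant coherent sheaves on $X$ with representations of this group. Denote by $\bb_t$, for $t\in\bbC^\times$, the complexified boosts that commute with $\SO(m-2)$ and satisfy $\bb_tz_0=t\,z_0$. The element $\bb_{-1}$ is real.

By a {\em Euclidean representation} we mean a representation $\sigma$ of $\SO(m-2)\times K$ with an invariant positive definite scalar product $(\,\cdot\,,\,\cdot\,)$. Letting $\bbR^{m-2}$ act trivially, we obtain a vector bundle $\cV_\sigma$ on $X$. It carries a unique invariant pairing $\beta_\sigma$ between the fibers at $-z$ and $z$ such that
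\begin{equation}\label{eqn:betasigma}
\beta_\sigma(\bb_{-1}v,v')\,=\,(v,v')\quad,
\end{equation}
for all $v,v'\in\sigma$. Isomorphisms of the pairs $(\cV_\sigma,\beta_\sigma)$ are the same as equivariant isometries.

\begin{propo}\label{prop:spectrum}
Let $E$ be unitary and let $\cV$ be the direct summand of $\cM_E$ that is supported on $X$. Then $(\cV,\beta)\cong(\cV_\sigma,\beta_\sigma)$ for a Euclidean representation $\sigma$, which we call the {\em spectrum} of $E$.
\end{propo}
\begin{proof}
The quadrics $\square=c$ are disjoint, so $\cV$ is well-defined. By Lemma \ref{lem:Delta}, the form $\Delta_E$ is perfect on $\cV$. Since its poles are simple, we have $\square\,\cV=0$. Hence $\cV$ is an equivariant vector bundle on $X$ and $\beta$ is a perfect pairing between its fibers at $-z$ and $z$.

Let $\sigma$ be the fiber at $z_0$ and define a non-degenerate real bilinear form on it by \eqref{eqn:betasigma}. This form is symmetric because of Lemma \ref{lem:Delta} a), invariance of $\beta$ and $\bb_{-1}^2=1$. Every vector in the fiber at $iz_0$ can be written as $u=\bb_iv$ with $v\in\sigma\otimes\bbC$. Then $\overline{u}=\bb_i\bb_{-1}\overline{v}$, and invariance gives
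\begin{equation}\label{eqn:hermitian}
\beta(\overline{u},u)\,=\,(\overline{v},v)\quad.
\end{equation}
By unitarity, both sides are positive definite. The subgroup $\bbR^{m-2}$ acts on the fiber at $iz_0$ by operators that are unipotent and unitary, hence it acts trivially. As $\bb_i$ normalizes the complexification of this subgroup, it acts trivially on $\sigma$ too.
\end{proof}

Equation \eqref{eqn:hermitian} shows that $\sigma\otimes\bbC$ is the representation of Wigner's little group on the massless one-particle states. It also shows that every theory with simple pole and $(\cV,\beta)\cong(\cV_\sigma,\beta_\sigma)$ is unitary.

\begin{ex}\label{ex:KGYM}
Massless Klein-Gordon theory has $r=0$, $P=\square$ and trivial spectrum $\sigma=\bbR$. Linear Yang-Mills theory has $r=1$, $Q_1\epsilon=z\,\epsilon$ and $PA=\square A+z\,\eta(z,A)$. A source is conserved if $\eta(z,b)=0$, and then $Pb=\square\,b$. Thus $\Delta_E(a,b)=\eta(a(-z),b(z))/\square$. The theory is massless and unitary, with spectrum $z_0^\perp/\bbR z_0=\bbR^{m-2}$.
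\end{ex}

\begin{ex}\label{ex:Fronsdal}
Let $m=4$ and $s\geq1$. In Fronsdal's theory \cite{Fronsdal}, $F_0$ consists of the doubly traceless symmetric tensors of rank $s$, $F_1$ consists of the traceless symmetric tensors of rank $s-1$, and $Q_1$ is the symmetrized gradient. The matrix $Q_1(z)$ is injective for $z\neq0$, and its image is $\ker P(z)$ for $\square\neq0$. A polynomial element of $\ker P$ is therefore of the form $Q_1\epsilon$ with $\epsilon$ regular on $Y$, hence polynomial. This proves exactness of \eqref{eqn:fieldcomplex}. The propagator computed in \cite{Fronsdal} shows that the theory is massless and unitary, and that its spectrum is the two-dimensional representation of $\SO(2)$ with helicities $\pm s$. The cases $s=1$ and $s=2$ are linear Yang-Mills theory and linearized gravity. We regard massless Klein-Gordon theory as the case $s=0$.
\end{ex}

\section{\label{sec:charges}Topological charges}
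The constructions in this section depend only on a Euclidean representation $\sigma$ and not on an action.

\begin{defi}\label{def:charges}
The {\em topological charges} of $\sigma$ are the modules $T^i(\sigma):=H^i(X,\cV_\sigma)$, for $1\leq i\leq m-3$. We denote by
\begin{equation}
\omega\,:\,T^{m-2-i}(\sigma)\times T^i(\sigma)\longrightarrow\bbR
\end{equation}
the pairing that is defined as in \eqref{eqn:omegaA} by the $\cK/\cO$-valued form $\beta_\sigma/\square$.
\end{defi}

Let $\Xb\subset\mathbb{P}^{m-1}$ be the projective quadric over which $X$ is the punctured cone. It has dimension $m-2$ and canonical bundle $\cO_{\Xb}(2-m)$. Letting the boosts act trivially on $\sigma$ defines a homogeneous bundle $\cW_\sigma$ on $\Xb$. Its pullback to $X$ is $\cV_\sigma$, and $\beta_\sigma$ is the pullback of its fiber metric. Therefore
\begin{equation}\label{eqn:grading}
H^i(X,\cV_\sigma)\,=\,\bigoplus_{k\in\bbZ}H^i\big(\Xb,\cW_\sigma(k)\big)
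\end{equation}
is a graded module. By Serre's finiteness, vanishing and duality theorems, it is finitely generated for $i=0$ and finite-dimensional for $1\leq i\leq m-3$. We call $l:=k+i$ the {\em level} of a summand in \eqref{eqn:grading}.

\begin{lem}\label{lem:perfect}
The pairing $\omega$ is perfect, and it pairs level $l$ only with level $-l$. If $\sigma$ is an orthogonal representation of $\OO(m-2)$, then $\OO(1,m-1)$ acts on the charges and $\omega$ transforms by the determinant.
\end{lem}
\begin{proof}
The sequence $0\to\cO\to\square^{-1}\cO\to\cO_X\to0$ has an injective connecting map $H^{m-2}(X,\cO_X)\to H^{m-1}(Y,\cO)$, which lowers the degree by $2$. Its composite with $\res$ is thus non-zero on the line $H^{m-2}(\Xb,\cO_{\Xb}(2-m))$ and zero in all other degrees. Pullback along $\iota$ acts on \eqref{eqn:grading} by $(-1)^k$. Up to non-zero factors, $\omega$ is therefore the sum of the Serre duality pairings between $\cW_\sigma(k)$ and $\cW_\sigma(2-m-k)$. This proves the first claim. In the second case, $\cV_\sigma$ and $\beta_\sigma$ are equivariant under $\OO(1,m-1)$, and the claim follows from the transformation law of $\res$.
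\end{proof}

The irreducible complex representations $\sigma'$ of $\SO(m-2)$ are labeled by integer weights $\lambda_1\geq\dots\geq\lambda_{n-1}\geq\vert\lambda_n\vert$, with $\lambda_n\geq0$ for odd $m$. We choose the sign convention for $\lambda_n$ such that $\cW_{\sigma'}(k)$ is the homogeneous bundle with weight $(k,\lambda_1,\dots,\lambda_n)$, and we set $\lambda_0:=\infty$.

\begin{propo}\label{prop:Bott}
Let $\sigma'$ have weight $\lambda$, let $0\leq i\leq n$ and set $l=k+i$. The space $H^i(\Xb,\cW_{\sigma'}(k))$ is non-zero precisely in the following cases, in which it is an irreducible complex representation of the Lorentz group:
\begin{itemize}
\item[(i)] $i<n$ and $\vert\lambda_{i+1}\vert\leq l\leq\lambda_i-1$. The highest weight is $(\lambda_1-1,\dots,\lambda_i-1,l,\lambda_{i+1},\dots,\lambda_n)$.
\item[(ii)] $i=n$, $m$ is odd and $0\leq l\leq\lambda_n-1$. The highest weight is $(\lambda_1-1,\dots,\lambda_n-1,l)$.
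\item[(iii)] $i=n$, $m$ is even and $\vert l\vert\leq\vert\lambda_n\vert-1$. The highest weight is
\begin{equation}
\big(\lambda_1-1,\dots,\lambda_{n-1}-1,\vert\lambda_n\vert-1,\mathrm{sgn}(\lambda_n)\,l\big)\quad.
\end{equation}
\end{itemize}
\end{propo}
\begin{proof}
We use Bott's theorem \cite{Bott}. Let $\varrho$ be half the sum of the positive roots. The bundle with weight $\mu$ has no cohomology if $\mu+\varrho$ is singular. Otherwise its cohomology lies in a single degree, given by the number of positive roots that pair negatively with $\mu+\varrho$. It is irreducible with highest weight $w(\mu+\varrho)-\varrho$, where $w$ is the Weyl group element that makes $\mu+\varrho$ dominant.

In our case $\mu+\varrho=(x,y_1,\dots,y_n)$ with $x=k+\frac{m}{2}-1$ and $y_j=\lambda_j+\frac{m}{2}-1-j$. Only the roots $e_0\pm e_j$, and $e_0$ for odd $m$, can pair negatively with it. For a non-singular weight, their number is $i<n$ if and only if $\vert y_{i+1}\vert<x<y_i$. It is $n$ if and only if $0<x<y_n$ for odd $m$, or $\vert x\vert<\vert y_n\vert$ for even $m$. Reordering the entries and subtracting $\varrho$ gives the result.
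\end{proof}

\begin{ex}\label{ex:charges4d}
For $m=4$ and helicities $\pm s$, the representation with highest weight $(s-1,l)$ has dimension $s^2-l^2$. Hence
\begin{equation}\label{eqn:dimT}
\dim T^1(\sigma)\,=\,2\sum_{\vert l\vert\leq s-1}(s^2-l^2)\,=\,\frac{2}{3}\,s\,(4s^2-1)\quad.
\end{equation}
This number is $2$ for photons, matching the electric and the magnetic charge, and $20$ for gravitons. It is the number of conserved charges of a massless field found in twistor theory \cite{PR}, see also \cite{BCM}, which explains our terminology.
\end{ex}

For the rest of this section let $m=2n+2$ be even. We write $T(\sigma):=T^n(\sigma)=\bigoplus_lT_l(\sigma)$ for the decomposition into levels. An {\em invariant Lagrangian} is a $\GG$-invariant $R$-submodule of $T(\sigma)$ that equals its annihilator with respect to $\omega$.

\begin{propo}\label{prop:Lagrangians}
An invariant Lagrangian in $T(\sigma)$ exists if and only if $\sigma$ extends to a representation of $\OO(m-2)\times K$. Every invariant Lagrangian is a graded submodule, and any two of them are related by an equivariant isometry of $\sigma$.
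\end{propo}
\begin{proof}
{\em Step 1: The module structure.} Let $\sigma'$ be complex irreducible with weight $\lambda$, and let $l\leq\vert\lambda_n\vert-2$. We claim that no non-zero element of $T_l(\sigma')$ is annihilated by $\mm$. Set $k=l-n$. The Koszul complex of $z_0,\dots,z_{m-1}$ is exact on $\Xb$. Tensoring it with $\cW_{\sigma'}(k)$ gives a spectral sequence that converges to zero and whose first page has the entries
\begin{equation}
{\textstyle\bigwedge^a}\,\bbC^m\otimes H^i\big(\Xb,\cW_{\sigma'}(k+a)\big)\quad,\qquad a\geq0\quad.
\end{equation}
The elements of $T_l(\sigma')$ that are annihilated by $\mm$ form the entry $(a,i)=(0,n)$ of the second page. This entry receives no differentials. Its outgoing differentials end at the entries $(a,n-a+1)$ with $a\geq2$, which have level $l+1<\vert\lambda_n\vert$ and vanish by Proposition \ref{prop:Bott} (i). The claim follows. Since the spaces $T_l(\sigma')$ are irreducible, iterating the claim shows that
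\begin{equation}\label{eqn:Lefschetz}
R_{-2l}\,T_l(\sigma')\,=\,T_{-l}(\sigma')\quad,
\end{equation}
for all $l<0$, where $R_j\subset R$ denotes the homogeneous polynomials of degree $j$.
\sk

{\em Step 2: Reduction to level zero.} Let $\Lambda$ be an invariant Lagrangian. Suppose that the lowest level $l$ to which $\Lambda$ projects non-trivially is negative. As $l\neq0$, Proposition \ref{prop:Bott} (iii) shows that different weights $\lambda$ give non-isomorphic representations in this level. By Schur's lemma, the projection of $\Lambda\otimes\bbC$ to level $l$ then contains $T_l(\sigma')\neq0$, for some $\SO(m-2)$-irreducible subspace $\sigma'\subseteq\sigma\otimes\bbC$. For $x,y\in\Lambda\otimes\bbC$ with components $x_l,y_l$ in level $l$, and for $q\in R_{-2l}$, we have
\begin{equation}
0\,=\,\omega(\overline{x},q\,y)\,=\,\omega(\overline{x_l},q\,y_l)\quad,
\end{equation}
because in all other terms the levels add up to a positive number. By \eqref{eqn:Lefschetz}, it follows that $\omega$ vanishes on $T_l(\overline{\sigma'})\times T_{-l}(\sigma')$. But the scalar product of $\sigma$ is positive definite, so it pairs $\overline{\sigma'}$ perfectly with $\sigma'$. Serre duality then implies that $\omega$ is perfect on this pair of spaces, which is a contradiction.

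Hence $\Lambda\subseteq T_{\geq0}(\sigma)$, and taking annihilators gives $T_{>0}(\sigma)\subseteq\Lambda$. The invariant Lagrangians are therefore precisely the graded subspaces
\begin{equation}\label{eqn:Lambda0}
\Lambda\,=\,\Lambda_0\oplus T_{>0}(\sigma)\quad,
\end{equation}
where $\Lambda_0$ is a $\GG$-invariant subspace of $T_0(\sigma)$ that equals its annihilator.
\sk

{\em Step 3: The pairing in level zero.} Irreducible representations with $\lambda_n=0$ do not contribute to $T(\sigma)$. They are of real type and extend to $\OO(m-2)$, so the corresponding isotypic components of $\sigma$ extend to $\OO(m-2)\times K$ and may be ignored.

Let now $\lambda$ be a Young diagram with exactly $n$ rows, and let $\varsigma$ be the real representation of $\OO(m-2)$ on traceless tensors of shape $\lambda$. We recall the following facts from \cite{GW}. The representation $\varsigma$ is absolutely irreducible and isomorphic to $\varsigma\otimes\det$. Its complexification restricts to the sum of the two representations of $\SO(m-2)$ with weights $(\lambda_1,\dots,\pm\lambda_n)$, and no other irreducible representation of $\OO(m-2)$ contains these. Consequently, the commutant of $\SO(m-2)$ in $\varsigma$ is $\bbR\oplus\bbR\,\star$, where $\star$ is an orthogonal operator that anticommutes with reflections. In particular, $\star$ is traceless.

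Let $B_\lambda$ be the representation of $\OO(1,m-1)$ on traceless tensors of shape $(\lambda_1-1,\dots,\lambda_n-1)$. It carries an invariant non-degenerate symmetric form and it is absolutely irreducible under $\SO(1,m-1)$. By Proposition \ref{prop:Bott} (iii), we have $T_0(\varsigma)=B_\lambda\otimes S$ with a two-dimensional multiplicity space $S$, and $\omega$ is the product of the form on $B_\lambda$ with a non-degenerate form $\omega_S$. Reflections induce an involution of $S$ that anticommutes with $\star$ and, by Lemma \ref{lem:perfect}, reverses the sign of $\omega_S$. If $e$ is an eigenvector of this involution, then $\star e$ is an eigenvector with the opposite eigenvalue. Thus $e$ and $\star e$ form a basis of $S$ and
\begin{equation}\label{eqn:omegaS}
\omega_S(e,e)\,=\,0\quad,\qquad c\,:=\,\omega_S(e,\star e)\,\neq\,0\quad.
\end{equation}

For general $\sigma$, consider the representation $N:=\Hom_{\SO(m-2)}(\varsigma,\sigma)$ of $K$ with the scalar product $(\nu,\nu'):=\mathrm{tr}(\nu^T\nu')/\dim\varsigma$. Then
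\begin{equation}\label{eqn:nunu}
\nu^T\nu'\,=\,(\nu,\nu')+(\nu\star,\nu')\,\star\quad.
\end{equation}
The assignment $\nu\mapsto T_0(\nu)\,e$ maps $N$ to the multiplicity space of $B_\lambda$ in $T_0(\sigma)$. It is natural and additive in the $\SO(m-2)$-representation $\sigma$. It is bijective for $\sigma=\varsigma$, and both sides vanish for irreducible representations that do not occur in $\varsigma$. Hence it is always bijective. Since $\omega(T_0(\nu)x,T_0(\nu')y)=\omega(x,T_0(\nu^T\nu')y)$, equations \eqref{eqn:omegaS} and \eqref{eqn:nunu} show that the form induced by $\omega$ on $N$ is
\begin{equation}\label{eqn:omegaN}
\omega_N(\nu,\nu')\,=\,c\,(\nu\star,\nu')\quad.
\end{equation}

{\em Step 4: Conclusion.} The representations $B_\lambda$ are self-dual and pairwise non-isomorphic. By Schur's lemma and \eqref{eqn:omegaN}, a subspace $\Lambda_0$ as in \eqref{eqn:Lambda0} is the same as the choice, for each $\lambda$, of a $K$-invariant subspace $N_0\subseteq N$ such that
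\begin{equation}\label{eqn:N0}
N\,=\,N_0\oplus N_0\star
\end{equation}
is an orthogonal decomposition. Denote by $\sigma_\lambda\subseteq\sigma$ the span of the images of all $\nu\in N$. By \eqref{eqn:nunu}, condition \eqref{eqn:N0} holds if and only if the evaluation map $\varsigma\otimes N_0\to\sigma_\lambda$ is an isometric isomorphism. If this is the case, then $\sigma_\lambda$ extends to $\OO(m-2)\times K$. Conversely, every extension of $\sigma_\lambda$ is isomorphic to the tensor product of $\varsigma$ with a representation of $K$. The isomorphism can be made isometric by polar decomposition, and it then defines a subspace $N_0$ satisfying \eqref{eqn:N0}.

Finally, let $N_0$ and $N_0'$ be two choices. Then $N_0\oplus N_0\cong N\cong N_0'\oplus N_0'$ as representations of $K$, so there exists an equivariant isometry $N_0\to N_0'$. Its tensor product with $\id_\varsigma$ is an equivariant isometry of $\sigma_\lambda$ that carries the first choice to the second.
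\end{proof}

\section{\label{sec:classification}Existence and reconstruction}
We begin with the constraints that the spectrum imposes on an arbitrary action. By Remark \ref{rem:anyaction}, the next theorem applies to every $P$ whose massless pole is simple with non-negative residue.

\begin{theo}\label{theo:necessity}
Let $E$ be a unitary linear gauge theory of any length $r$, not necessarily massless, with spectrum $\sigma$.
\begin{itemize}
\item[a)] For $1\leq i\leq m-3$ there is a canonical map $H^i(E)\to T^i(\sigma)$. Its image is the annihilator of the image of $H^{m-2-i}(E)$. In particular,
\begin{equation}\label{eqn:bound}
\dim H^i(E)+\dim H^{m-2-i}(E)\,\geq\,\dim T^i(\sigma)\quad.
\end{equation}
\item[b)] If $\sigma\otimes\bbC$ contains an irreducible representation with $\lambda_h\neq0$, then $r\geq h$. In particular, the action has a gauge symmetry as soon as it describes a massless particle that is not a scalar.
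\item[c)] The representation $\sigma$ extends to $\OO(m-2)\times K$.
\end{itemize}
\end{theo}
\begin{proof}
The complement of $\cV\cong\cV_\sigma$ in $\cM_E$ is supported on affine quadrics, so it has no higher cohomology. Hence $H^i(Y,\cM_E)=T^i(\sigma)$ and $\omega_E=\omega$. Item a) now follows from Lemmas \ref{lem:annihilator}, \ref{lem:regular} and \ref{lem:perfect}, because $E^\dagger=E$.

For item b) we may assume that $h\leq n$ is the largest index with $\lambda_h\neq0$. Then $T^h(\sigma)\neq0$ by Proposition \ref{prop:Bott}. By \eqref{eqn:bound}, one of $H^h(E)$ and $H^{m-2-h}(E)$ is non-zero. Since $m-2-h\geq h$, this implies $r\geq h$. An action without gauge symmetry defines a theory with $r=0$.

Item c) is trivial for odd $m$, where $\OO(m-2)=\SO(m-2)\times\bbZ_2$. For even $m$, item a) says that $\Lambda^n_E$ is an invariant Lagrangian, and Proposition \ref{prop:Lagrangians} applies.
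\end{proof}

\begin{theo}\label{theo:existence}
Let $\sigma$ be a Euclidean representation that extends to $\OO(m-2)\times K$. Then $\sigma$ is the spectrum of a massless unitary linear gauge theory of length $r\leq n$.
\end{theo}
\begin{proof}
For even $m$, choose an invariant Lagrangian $\Lambda\subseteq T^n(\sigma)$. It exists and is graded by Proposition \ref{prop:Lagrangians}. For odd $m$, set $\Lambda:=T^n(\sigma)$. Represent $\RG(Y,\cV_\sigma)$ by a bounded cochain complex $C$ of graded modules. Consider the subcomplex that agrees with $C$ in degrees $<n$, consists in degree $n$ of the cocycles with class in $\Lambda$, and vanishes in higher degrees. Its cohomology is finitely generated, so it is quasi-isomorphic to a minimal graded free complex $A$. By minimality, $A_i=0$ for $i<-n$.

The cohomology of the cone of $A\to C$ is supported at the origin. Hence $A\vert_Y\simeq\cV_\sigma$, and this cone is $\RG_\mm(A)$ shifted by one degree. Its cohomology lies in degrees $\geq n$ for even $m$ and in degrees $\geq n+1$ for odd $m$. In both cases $H^i_\mm(A)=0$ for $i\leq m-2-n$. Locally on $Y$ the sheaf $\cV_\sigma$ is the cokernel of multiplication by $\square$ on a free sheaf, so $A^\dagger\vert_Y$ is also a torsion sheaf in degree $0$. Thus $A$ is regular, it is short by Lemma \ref{lem:short} a), and $\Lambda^n_A=\Lambda$.
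\sk

By Lemma \ref{lem:Delta} b), there is a unique isomorphism $\psi_Y:\cM_A\to\cM_{A^\dagger}$ with
\begin{equation}\label{eqn:psi}
\Delta_A(\psi_Ya,b)\,=\,\beta_\sigma(a,b)/\square\quad.
\end{equation}
For even $m$, Lemmas \ref{lem:annihilator} and \ref{lem:perfect} show that $\psi_Y^{-1}(\Lambda^n_{A^\dagger})$ is the subspace whose annihilator is $\Lambda$, and this subspace is $\Lambda$ itself. Lemma \ref{lem:short} b), applied to $\psi_Y$ and to its inverse, now shows for all $m$ that $\psi_Y$ extends to a homotopy equivalence $\psi:A\to A^\dagger$, which is unique up to homotopy. Since the right-hand side of \eqref{eqn:psi} is homogeneous, uniqueness allows us to replace $\psi$ by one of its homogeneous components. By Lemma \ref{lem:Delta} a) and the symmetry of $\beta_\sigma$, the map $\psi^\dagger$ also extends $\psi_Y$. Replacing $\psi$ by $\frac12(\psi+\psi^\dagger)$, we may assume that $\psi^\dagger=\psi$. A homogeneous homotopy equivalence between minimal complexes is an isomorphism, by the graded Nakayama lemma. Let $\phi:=\psi^{-1}$. Its components satisfy $\phi_i=\phi_{1-i}^\ast$.
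\sk

Define a free complex $E$ that agrees with $A$ in degrees $\leq0$ and with $A^\dagger$ in degrees $\geq1$, and whose remaining differential is
\begin{equation}
P\,:=\,\dd_1\,\phi_1\,=\,\phi_0\,\dd_1^\ast\,:\,A_0^\ast\longrightarrow A_0\quad.
\end{equation}
Then $P^\ast=\phi_1^\ast\,\dd_1^\ast=P$, so $E$ has the form \eqref{eqn:E} with $r\leq n$. The components $g_i=\id$ for $i\leq0$ and $g_i=\phi_i$ for $i\geq1$ define an isomorphism $g:E\to A$ with $g\,g^\dagger=\phi$. In particular, $H_i(E)=0$ for $i\geq1$, so $E$ is a linear gauge theory. It is massless because $H_0(E)\cong H^0(X,\cV_\sigma)$. Finally, $g^\dagger\psi\, g=\id$ implies that $\Delta_E(a,b)=\Delta_A(\psi ga,gb)$. By \eqref{eqn:psi} and \eqref{eqn:hermitian}, the theory is unitary with spectrum $\sigma$.
\end{proof}

\begin{theo}\label{theo:reconstruction}
Let $E$ and $E'$ be unitary linear gauge theories of length at most $(m-2)/2$. The following are equivalent:
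\begin{itemize}
\item[(i)] The theories are equivalent.
\item[(ii)] Their gauge-invariant observables are isomorphic.
\item[(iii)] Their gauge-invariant observables become isomorphic after restriction to $Y$.
\end{itemize}
For massless theories, these conditions hold if and only if the spectra are isomorphic.
\end{theo}
\begin{proof}
Lemma \ref{lem:Delta} a) shows that (i) implies (ii), and (ii) clearly implies (iii). Suppose that $g:\cM_E\to\cM_{E'}$ is an isomorphism that preserves the propagators. For even $m$, both $g(\Lambda^n_E)$ and $\Lambda^n_{E'}$ are invariant Lagrangians, by Theorem \ref{theo:necessity} a). By Proposition \ref{prop:Lagrangians}, they are related by an isometry of the spectrum of $E'$. This isometry defines an automorphism of $(\cM_{E'},\Delta_{E'})$ that is the identity on the massive summand. Composing $g$ with it, we may assume that $g(\Lambda^n_E)=\Lambda^n_{E'}$. For odd $m$ this equality is automatic.

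Both complexes are short, so Lemma \ref{lem:short} b) extends $g$ to a homotopy equivalence $f:E\to E'$. On $Y$ we have $\Delta_E(f^\dagger fa,b)=\Delta_{E'}(fa,fb)=\Delta_E(a,b)$. By Lemma \ref{lem:Delta} b), the map $f^\dagger f$ restricts to the identity of $\cM_E$. It is therefore homotopic to the identity, again by Lemma \ref{lem:short} b). This proves (i).

For a massless theory we have $\cM_E=\cV_\sigma$. The last claim follows because isomorphic Euclidean representations are isometrically isomorphic.
\end{proof}

\begin{cor}\label{cor:classification}
\begin{itemize}
\item[a)] The spectrum defines a bijection from the equivalence classes of massless unitary linear gauge theories of length at most $(m-2)/2$ to the isomorphism classes of those representations of $\SO(m-2)\times K$ that extend to $\OO(m-2)\times K$.
\item[b)] Suppose that the spectrum of such a theory $E$ consists of the traceless tensors of shape $(\lambda_1,\dots,\lambda_n)$, and set $\lambda_{n+1}:=0$. For $1\leq i\leq n$, there is an isomorphism of Lorentz representations
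\begin{equation}\label{eqn:ghosts}
H^i(E)\,\cong\,\bigoplus_{l=\lambda_{i+1}}^{\lambda_i-1}\big[\lambda_1-1,\dots,\lambda_i-1,l,\lambda_{i+1},\dots,\lambda_n\big]\quad,
\end{equation}
where $[\mu]$ denotes the traceless tensors of shape $\mu$ on $\bbR^m$.
\item[c)] Let $m=4$ and let $K$ be trivial. Every massless unitary theory with irreducible gauge symmetry is equivalent to a direct sum of Fronsdal theories. Every unitary theory, of any length, whose spectrum contains the helicities $\pm s$ with multiplicity $n_s$ satisfies
\begin{equation}\label{eqn:bound4d}
\dim H^1(E)\,\geq\,\frac{1}{3}\sum_s n_s\,s\,(4s^2-1)\quad,
\end{equation}
with equality if the gauge symmetry is irreducible.
\end{itemize}
\end{cor}
\begin{proof}
Item a) combines the three theorems. By Lemma \ref{lem:short} a), a short theory satisfies $H^i(E)\cong T^i(\sigma)$ for $1\leq i<(m-2)/2$ and $H^n(E)\cong\Lambda^n_E$. Item b) thus follows from Proposition \ref{prop:Bott} and \eqref{eqn:Lambda0}. Item c) follows from item a), Example \ref{ex:Fronsdal}, \eqref{eqn:dimT} and Theorem \ref{theo:necessity} a).
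\end{proof}

For the graviton, \eqref{eqn:ghosts} gives $H^1(E)\cong\bbR^m\oplus\bigwedge^2\bbR^m$, which is the dual of the Poincar\'e Lie algebra. In general, the modules \eqref{eqn:ghosts} are familiar as the gauge modules of the known formulations of massless fields \cite{Skvortsov,AGT}. The corollary shows that they are dictated by the particle.

\begin{ex}\label{ex:chiral}
Let $m=2n+2$ with $n$ even. A reflection exchanges the real representations with weights $(\lambda_1,\dots,\pm\lambda_n)$. For trivial $K$, an action therefore exists if and only if these two have the same multiplicity, separately for each $\lambda$. This excludes an unpaired chiral $2$-form for $m=6$, the chiral $4$-form of type IIB supergravity for $m=10$, and the field with weight $(2,2)$ in Hull's six-dimensional theory \cite{Hull}. The conclusion extends to non-linear local actions for finitely many tensor fields, provided that they are smooth at a Poincar\'e invariant solution and have a unitary Hessian there. The known actions for chiral forms violate one of our hypotheses. They give up manifest covariance \cite{HT}, use infinitely many fields \cite{MWY}, need a background that is not Poincar\'e invariant \cite{PST}, or contain an additional field with negative residue \cite{Sen}.
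\end{ex}

\begin{ex}\label{ex:duality}
For $m=4$, the particles of helicity $s\geq1$ form a unitary representation of $K$. An action exists if and only if each of these is the complexification of a real representation. Taking $K=\mathrm{U}(1)$ or $K=\bbZ_4$, acting on one photon by electric-magnetic duality rotations, we find that no covariant unitary action has these rotations as a manifest symmetry.
\end{ex}

\begin{rem}
The bound on the length in Corollary \ref{cor:classification} a) cannot be raised. The usual theory of an $(n+1)$-form gauge field has length $n+1$ and $H^{n+1}(E)=\bbR$. It is therefore not equivalent to the theory of an $(m-3-n)$-form, which has the same spectrum.
\end{rem}

\section{\label{sec:AQFT}Homotopy AQFTs}
We now quantize along the lines of \cite{BBS}, using the Green's witnesses of \cite{BMS1,BMS2}. A homotopy AQFT on $\bbM$ is a functor from causally convex open subsets $U\subseteq\bbM$ to differential graded $\ast$-algebras that satisfies Einstein causality and sends Cauchy inclusions to quasi-isomorphisms \cite[Definition 6.1]{BBS}. Let $\LLL$ be a functor from such subsets to real chain complexes, and let $\tau:\LLL\wedge\LLL\to\bbR$ be a natural chain map. We use the following results about the canonical commutation relations algebra $\CCR(\LLL,\tau)$, see \cite[Proposition 6.16 and Lemma 6.18]{BBS}.
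\begin{itemize}
\item[(Q1)] If $\tau$ vanishes on causally disjoint pairs and $\LLL$ sends Cauchy inclusions to quasi-isomorphisms, then $\CCR(\LLL,\tau)$ is a homotopy AQFT.
\item[(Q2)] A natural quasi-isomorphism that preserves $\tau$ induces a natural weak equivalence. For a natural $1$-chain $\rho$ on $\LLL\wedge\LLL$, the functors $\CCR(\LLL,\tau)$ and $\CCR(\LLL,\tau+\partial\rho)$ are connected by a zig-zag of natural weak equivalences.
\end{itemize}

Given a linear gauge theory $E$, we set $\LLL_E(U):=C^\infty_\cc(U)\otimes_RE$. Integration defines a symmetric pairing $\langle a,b\rangle$ between elements of degrees $i$ and $1-i$, and $E^\dagger=E$ means that $\dd$ is formally self-adjoint. Because the homology of $E$ is annihilated by a polynomial in $\square$, there exist a non-zero real polynomial $D$ in $\square$ and a map $W$ of degree $1$ with
\begin{equation}
\dd\,W+W\,\dd\,=\,D\quad.
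\end{equation}
Averaging, we may assume that $W$ is equivariant and formally self-adjoint. Up to a constant factor, $D$ is a product of normally hyperbolic operators $\square+c$ with $c\in\bbC$. It therefore has retarded and advanced Green's operators $G_D^\pm$ \cite{BGP,Bar}. They commute with $R$, and their difference $G_D:=G_D^+-G_D^-$ is formally skew-adjoint. We define
\begin{equation}\label{eqn:tau}
\tau(a,b)\,:=\,s_i\,\langle a,WG_D\,b\rangle\quad,\qquad s_i\,:=\,-(-1)^{i(i+1)/2}\quad,
\end{equation}
for $a$ of degree $i$ and $b$ of degree $-i$. Since $DG_D=0$ and $s_{i-1}=(-1)^is_i=s_{-i}$, this is a graded antisymmetric chain map. For linear Yang-Mills theory it is, up to sign conventions, the Poisson structure of \cite{BBS}.

\begin{theo}\label{theo:AQFT}
The functor $\AAA_E:=\CCR(\LLL_E,\tau)$ is a homotopy AQFT on $\bbM$. Up to zig-zags of natural weak equivalences, it depends only on the equivalence class of $E$. For unitary theories of length at most $(m-2)/2$ it therefore depends only on the gauge-invariant observables, and in the massless case only on the spectrum.
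\end{theo}
\begin{proof}
The support properties of $G_D$ imply that $\tau$ vanishes on causally disjoint pairs. For a Cauchy inclusion $U\subseteq U'$, the time-slice property of the operators $\square+c$ says that $D$ is invertible on $C^\infty_\cc(U')/C^\infty_\cc(U)$. Hence $WD^{-1}$ contracts the complex $\LLL_E(U')/\LLL_E(U)$, and (Q1) applies.

Let $f:E\to E'$ be an equivalence, with $f^\dagger f=\id+\dd h+h\dd$, and let $\tau'$ be defined by data $(D',W')$ for $E'$. Multiplying $D$ and $W$ by the same polynomial in $\square$ does not change \eqref{eqn:tau}, so we may assume $D'=D$. The map $Z:=f^\dagger W'f-W-Dh$ anticommutes with $\dd$. Using $DG_D=0$ and $G_D=DG_{D^2}$, we obtain
\begin{equation}
\tau'(fa,fb)-\tau(a,b)\,=\,s_i\,\langle a,ZG_D\,b\rangle\,=\,s_i\,\big\langle a,(\dd\,WZ-WZ\,\dd)\,G_{D^2}\,b\big\rangle\quad.
\end{equation}
The right-hand side is $\partial\rho$ for the natural $1$-chain $\rho(a,b):=s_{i+1}\,\langle a,WZG_{D^2}\,b\rangle$, where $i$ is the degree of $a$. As the left-hand side is graded antisymmetric, we may replace $\rho$ by its antisymmetrization. The map $\LLL_E\to\LLL_{E'}$ induced by $f$ is a natural homotopy equivalence, so (Q2) provides the desired zig-zag. The case $f=\id$ shows independence of $D$ and $W$. The last claim follows from Theorem \ref{theo:reconstruction}.
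\end{proof}

It remains to ask which of these theories extend to the category $\Loc$ of all oriented and time-oriented globally hyperbolic spacetimes. By a {\em locally covariant extension} of $E$ we mean a complex of differential operators on each $M\in\Loc$ that reduces to \eqref{eqn:E} on $\bbM$. It acts on the bundles associated with the orthonormal frame bundle and the representations in \eqref{eqn:E}. We require that its coefficients, in any chart and any local oriented and time-oriented orthonormal frame, are given by fixed smooth functions of a finite jet of the frame. This allows for arbitrary curvature couplings. The proof of the first statement below is the argument of Weinberg and Witten \cite{WW}, applied to the homology of the symbol complex.

\begin{cor}\label{cor:Loc}
Let $m=4$ and let $K$ be trivial. If a unitary theory $E$ has a locally covariant extension, then its spectrum contains only the helicities $0$ and $\pm1$. If moreover $E$ is massless with irreducible gauge symmetry, then it is equivalent to a direct sum of Klein-Gordon and linear Yang-Mills theories.
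\end{cor}
\begin{proof}
Consider the frame $\partial_a+\varepsilon\,e^{(z'-z)\cdot x}H_a{}^\mu\partial_\mu$ near the origin, where $H$ is a constant matrix. To first order in $\varepsilon$, the change of the differential maps $e^{z\cdot x}v$ to $e^{z'\cdot x}\,\dd'(H;z',z)\,v$. The matrix $\dd'$ is linear in $H$, polynomial in $z$ and $z'$, and Lorentz equivariant. Linearizing $\dd^2=0$ gives $\dd(z')\,\dd'+\dd'\,\dd(z)=0$. Denoting by $E(z)$ the fiber of $E$ at $z$, we obtain maps
\begin{equation}
t(H;z',z)\,:\,H_1(E(z))\longrightarrow H_0(E(z'))\quad.
\end{equation}
They depend continuously on $z,z'\in X$, because the ranks of the matrices $\dd(z)$ are constant on this orbit.

For $z'=z$ the frame is obtained from the standard one by a linear change of coordinates, so $\dd'(H;z,z)$ is the derivative of $\dd(z)$ in the direction $Hz$. The map that such a derivative induces in homology is invariant under homotopy equivalences. Near $z\in X$, the complex $E$ is homotopy equivalent to multiplication by $\square$ on a free sheaf, in degrees $1$ and $0$. It follows that $t(H;z,z)=\eta(z,Hz)\,\theta_z$, where $\theta_z$ is an isomorphism that does not depend on $H$ and hence is equivariant. We use it to identify $H_1(E(z))$ with $H_0(E(z))$, which is the fiber of $\cV_\sigma$ at $z$.

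Let now $z$ and $z'$ be real, future-pointing and not parallel, and consider the group $\SO(2)$ of rotations that fix both. A proper orthochronous Lorentz transformation that exchanges $z$ and $z'$ reverses these rotations. They therefore act on the helicity $s$ parts of the two complexified fibers with opposite weights $\pm s$. The component of $t(H;z',z)$ between these parts has weight $\pm2s$, while the weights on the space of matrices $H$ have absolute value at most $2$. For $s\geq2$ this component vanishes, and by continuity it also vanishes for $z'=z$. Choosing $H$ with $\eta(z,Hz)\neq0$ shows that helicity $s$ does not occur. The last claim follows from Corollary \ref{cor:classification} c).
\end{proof}

\appendix

\section{\label{app:fermions}Fermionic fields}
We replace the Lorentz group by $\mathrm{Spin}(1,m-1)$ and call a representation {\em spinorial} if the non-trivial element in the kernel of the covering acts by $-1$. A {\em fermionic theory} is defined as in Definition \ref{def:theory}, but with spinorial $F_i$ and $P^\ast=-P$. The signs $+1$ in degrees $\leq0$ and $-1$ in degrees $\geq1$ define an isomorphism $\psi_E:E\to E^\dagger$ with $\psi_E^\dagger=-\psi_E$. An equivalence is a homotopy equivalence $f$ such that $f^\dagger\psi_{E'}f$ is homotopic to $\psi_E$. The residue $\beta$ is now antisymmetric. In Definition \ref{def:unitary} we demand that $i\,\beta(\overline{a},a)(ip)\geq0$ on the half of the real light cone that contains $z_0$.
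\sk

Let $\widetilde{\bb}_t$ be the one-parameter subgroup of the spin group that covers $\bb_{t^2}$. Since $\widetilde{\bb}_{-1}$ acts by $-1$, the operator $-i\,\widetilde{\bb}_i$ is real. We use it in place of $\bb_{-1}$ in \eqref{eqn:betasigma}. The resulting form on the fiber $\sigma$ at $z_0$ is symmetric, because the sign from $\widetilde{\bb}_i^{\,2}=-1$ cancels the one from the antisymmetry of $\beta$. For $u=\widetilde{\bb}_\zeta v$ with $\zeta=e^{i\pi/4}$, equation \eqref{eqn:hermitian} becomes $i\,\beta(\overline{u},u)=(\overline{v},v)$. The proof of Proposition \ref{prop:spectrum} thus assigns to every unitary fermionic theory a spinorial Euclidean representation $\sigma$ of $\mathrm{Spin}(m-2)\times K$.

\begin{theo}\label{theo:fermions}
The spectrum defines a bijection from the equivalence classes of massless unitary fermionic theories of length at most $(m-2)/2$ to the isomorphism classes of all spinorial representations of $\mathrm{Spin}(m-2)\times K$. Every unitary fermionic theory satisfies \eqref{eqn:bound}, and it has a gauge symmetry if its spectrum contains a weight with $\vert\lambda_1\vert\geq3/2$.
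\end{theo}
\begin{proof}
The decomposition \eqref{eqn:grading} into weights of the boosts now runs over $k\in\bbZ+\frac12$, and the $\lambda_j$ are half-integers too. The perfectness of $\omega$, Proposition \ref{prop:Bott}, and Steps 1 and 2 in the proof of Proposition \ref{prop:Lagrangians} hold with the same proofs. All levels are half-integers, so $T_0(\sigma)=0$. For even $m$, equation \eqref{eqn:Lambda0} then says that $T_{>0}(\sigma)$ is an invariant Lagrangian and that it is the only one.

The proofs of Lemma \ref{lem:regular}, Theorem \ref{theo:necessity} a) and Theorem \ref{theo:reconstruction} apply with $\psi_E$ in place of the identity $E=E^\dagger$. In the proof of Theorem \ref{theo:existence} one replaces $\psi$ by $\frac12(\psi-\psi^\dagger)$, which gives $\phi_1^\ast=-\phi_0$ and hence $P^\ast=-P$. This proves the bijection and \eqref{eqn:bound}. Finally, if $h$ is the largest index with $\vert\lambda_h\vert\geq3/2$, then $T^h(\sigma)\neq0$ by Proposition \ref{prop:Bott}, and \eqref{eqn:bound} implies $r\geq h$.
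\end{proof}

For $m=4$ and helicities $\pm3/2$, the resulting bound \eqref{eqn:bound4d} equals $4$. It is attained by the constant Majorana spinors, which are the gauge parameters that act trivially on the Rarita-Schwinger field.

\end{document}
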